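# An integral diagonal form for the $q$-fundamental quasisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg and Vassilieva showed that their $q$-fundamental functions form a basis of QSym when $q$ is not a root of unity. They later found a basis of the span at complex roots of unity. We diagonalise the whole family over $\mathbb Z[q]$, using two explicit unitriangular bases of Hall–Littlewood type. This determines the span, the linear relations and the cokernel for every $q$ in every commutative ring. We also describe the integral extended peak algebras and extend the diagonal form to noncommuting variables.

## 1. Background

Throughout, put
$$t=-q,\qquad (t)_k=(1-t)(1-t^2)\cdots(1-t^k),\qquad [k]!=(t)_k/(1-t)^k .$$
For $n\ge1$, encode a subset $I\subseteq[n-1]$ by the word $w=w_1\cdots w_{n-1}$ in two letters $a,b$, with $w_i=b$ exactly when $i\in I$.

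Order the nonzero integers by $-1\prec1\prec-2\prec2\prec\cdots$. A sequence $f_1\preceq\dots\preceq f_n$ is *$w$-admissible* if, whenever $f_i=f_{i+1}$, this value is positive for $w_i=a$ and negative for $w_i=b$. These sequences are the enriched $P$-partitions of a chain with descent set $I$. The *$q$-fundamental function* of [GV1] is
$$L^{(q)}_w=\sum_{f\ w\text{-admissible}}q^{\operatorname{neg}(f)}\,x_{|f_1|}\cdots x_{|f_n|},$$
where $\operatorname{neg}(f)$ counts negative entries. The functions $L_w=L_w^{(0)}$, together with $1$, form Gessel's fundamental basis of QSym. Let $\Theta$ be the linear map with $\Theta(1)=1$ and $\Theta(L_w)=L_w^{(q)}$.

The best previous results known to me are the following.

* **Generic $q$.** The main theorem of [GV1] says that the $L_w^{(q)}$ give a basis of QSym over $\mathbb R$ for $q\ne\pm1$. A remark there extends this to any field when $q$ is not a root of unity. The proof computes the determinant of the matrix $B_n$ that expands the $L_w^{(q)}$ in the enriched $q$-monomials.
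* **Complex roots of unity.** If $t\in\mathbb C$ has order $r\ge2$, the span is the *algebra of extended peaks*. It has a basis consisting of those $L_w^{(q)}$ for which $I\cup\{0\}$ contains no $r$ consecutive integers [GV2].
* **Spectrum.** The map $\Theta$ is the transpose of the $(1-t)$-transform of Krob, Leclerc and Thibon [KLT]. Its eigenvalues are the products $\prod_i(1-t^{\alpha_i})$ over compositions $\alpha$. Krob and Thibon [KT] give its determinant and its rank at complex roots of unity. The same map occurs in [E, HH].
* **The value $q=1$.** Here the integral span is described by the $\mathbf c$-$2\mathbf d$-words of Billera, Ehrenborg and Readdy [BER].

Determinants, ranks and eigenvalues do not determine the span over a ring. For example, take $n=2$ and $q=3$ over $\mathbb Z$. The eigenvalues are $-8$ and $16$, but the cokernel of $\Theta$ is $\mathbb Z/4\oplus\mathbb Z/32$.

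For *symmetric* functions the complete answer is classical. There $\Theta$ is the substitution $X\mapsto(1-t)X$ [GV3], and the Hall–Littlewood bases satisfy $\Theta(Q'_\lambda)=b_\lambda(t)P_\lambda$ [M, Ch. III]. Quasisymmetric and noncommutative Hall–Littlewood functions have been defined before [Hi, NTT], but to my knowledge none gives an integral diagonal form of $\Theta$. For instance, the functions $P_I$ of [NTT] have denominators already in degree 3. Since $\mathbb Z[q]$ is not a principal ideal domain, even the existence of a diagonal form is not automatic.

## 2. New results

Let $W=\mathbb Z[q]\langle a,b\rangle$, and let $W_n$ be the span of the words of length $n-1$. Extend $w\mapsto L_w$ to a linear isomorphism $L:W_n\to\mathrm{QSym}_n$. Put
$$c=a+qb,\qquad d=ab+q\,ba,\qquad \gamma_k=\sum_{\sigma\in S_k}t^{\operatorname{coinv}(\sigma)}\,w(\sigma).$$
Here $w(\sigma)$ is the word of the descent set of $\sigma$, and $\operatorname{coinv}(\sigma)$ counts the pairs $i<j$ with $\sigma_i<\sigma_j$.

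Occurrences of $ab$ in a word cannot overlap. Cutting at all of them gives a unique factorisation
$$w=b^{k_0-1}a^{m_0}\cdot ab\cdot b^{k_1-1}a^{m_1}\cdots ab\cdot b^{k_s-1}a^{m_s},\qquad k_h\ge1,\ m_h\ge0 .$$
The numbers $k_0,\dots,k_s$ are the sizes of the maximal runs of consecutive integers in $I\cup\{0\}$. Define
$$
\begin{aligned}
g_w&=\gamma_{k_0}a^{m_0}\cdot ab\cdot\gamma_{k_1}a^{m_1}\cdots ab\cdot\gamma_{k_s}a^{m_s}, & G_w&=L(g_w),\\
p_w&=b^{k_0-1}c^{m_0}\cdot d\cdot b^{k_1-1}c^{m_1}\cdots d\cdot b^{k_s-1}c^{m_s}, & P_w&=L(p_w),\\
\beta_w&=(t)_{k_0}(t)_{k_1}\cdots(t)_{k_s}.
\end{aligned}
$$
Order words of equal length lexicographically, with $a<b$.

**Theorem 1.** *For every word $w$,*
$$\Theta(G_w)=\beta_w\,P_w. \tag{1}$$
*Moreover:*

1. *We have $G_w\in L_w+\sum_{v<w}\mathbb Z[q]L_v$ and $P_w\in L_w+\sum_{v>w}\mathbb Z[q]L_v$. So both families are $\mathbb Z[q]$-bases of $\mathrm{QSym}_n$.*
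2. *Equation (1) and this unitriangularity determine all the $G_w$, $P_w$ and $\beta_w$ uniquely, even over $\mathbb Q(q)$.*
3. *The coefficients of $G_w$ in the basis $(L_v)$, and those of $L_w$ in the basis $(P_v)$, lie in $\mathbb N[t]$.*

These are the analogues of the triangularity and the Kostka–Foulkes positivity of the classical Hall–Littlewood functions. In degree 3 the data are:

| $w$ | $g_w$ | $p_w$ | $\beta_w$ |
|---|---|---|---|
| $aa$ | $aa$ | $cc$ | $1-t$ |
| $ab$ | $ab$ | $d$ | $(1-t)^2$ |
| $ba$ | $ba+t\,aa$ | $bc$ | $(t)_2$ |
| $bb$ | $bb+(t+t^2)(ab+ba)+t^3aa$ | $bb$ | $(t)_3$ |

Call $w$ *$r$-regular* if all its $k_h$ are less than $r$.

**Corollary 2.** *Let $A$ be any commutative ring and let $q\in A$. Let $\mathcal L_n$ be the $A$-span of the $L_w^{(q)}$ of degree $n$.*

1. *In degree $n$,*
$$\mathcal L_n=\bigoplus_w A\beta_wP_w,\qquad \mathrm{QSym}_n(A)/\mathcal L_n\cong\bigoplus_w A/\beta_wA,\qquad \ker\Theta=\bigoplus_w\operatorname{Ann}_A(\beta_w)\,G_w .$$
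2. *The $L_w^{(q)}$ form a basis of $\mathrm{QSym}_n(A)$ if and only if $(t)_n$ is a unit. They are linearly independent if and only if $(t)_n$ is not a zero divisor.*
3. *If $A$ is an integral domain, of any characteristic, and $t$ has finite multiplicative order $r$, then the $L_w^{(q)}$ with $w$ $r$-regular form an $A$-basis of $\mathcal L_n$.*

Part 1 is the main strengthening. Part 2 over a field is the theorem of [GV1], and part 3 over $\mathbb C$ is the theorem of [GV2].

Two matrices are *equivalent* if one is obtained from the other by multiplying on both sides by invertible matrices. A *Smith form* is an equivalent diagonal matrix in which each diagonal entry divides the next.

**Corollary 3.**

1. *The matrix $B_n$ of [GV1] is equivalent over $\mathbb Z[q]$ to $\operatorname{diag}\big([k_0]!\cdots[k_s]!\big)_w$.*
2. *In the integral noncommutative symmetric functions of degree $n$, the products $\Psi^\alpha$ of power sums of the first kind span a subgroup with quotient $\bigoplus_w\mathbb Z/(k_0!\cdots k_s!)$.*
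3. *The matrix of $\Theta$ in degree $n$ has a Smith form over $\mathbb Z[q]$ if and only if $n\le4$.*

So in general the diagonal form in Theorem 1 cannot be improved to a Smith form over $\mathbb Z[q]$. Over any principal ideal domain, the Smith form is read off from the prime factorisations of the $\beta_w$.

Theorem 7 below describes the integral extended peak algebras. Theorem 8 extends the diagonal form to noncommuting variables.

## 3. Proof of Theorem 1

Define a linear map $\Omega:W\to W$ as follows. Given a word with $s$ occurrences of $ab$:

* replace each occurrence of $ab$ by $d$;
* replace each remaining $a$ by $c$;
* replace each remaining $b$ by $b+qa$;
* multiply the result by $(1+q)^{s+1}$.

Up to a factor $1+q$, this is Ehrenborg's deformation [E] of the map $\omega$ of [BER]. The next lemma is thus essentially known, but we include a direct proof.

**Lemma 4.** $L_w^{(q)}=L(\Omega w)$.

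*Proof.* Group the admissible sequences by their sign vector $\varepsilon\in\{+,-\}^n$. For fixed $\varepsilon$, admissibility says that $|f_1|\le\dots\le|f_n|$, with the following rule for equality.

* If $w_i=a$, then $|f_i|=|f_{i+1}|$ is allowed exactly when $\varepsilon_{i+1}=+$.
* If $w_i=b$, then $|f_i|=|f_{i+1}|$ is allowed exactly when $\varepsilon_i=-$.

Hence $L_w^{(q)}=\sum_\varepsilon q^{\operatorname{neg}(\varepsilon)}L_{u(\varepsilon)}$, where $u(\varepsilon)_i$ is $a$ if equality is allowed at $i$ and is $b$ otherwise.

Each letter of $u(\varepsilon)$ is controlled by exactly one sign, so we may sum over the signs independently.

* The sign $\varepsilon_j$ controls two letters exactly when $w_{j-1}w_j=ab$. It then contributes $ab+q\,ba$.
* A sign that controls only the letter in position $i$ contributes $a+qb$ if $w_i=a$, and $b+qa$ if $w_i=b$.
* A sign that controls no letter contributes $1+q$.

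There are $n$ signs and $n-1$ letters, and $s$ signs control two letters. So exactly $s+1$ signs control none. ∎

The definition of $\Omega$ gives, for words $u,v$,
$$\Omega(u\,ab\,v)=\Omega(u)\,d\,\Omega(v),\qquad \Omega(ua)=\Omega(u)\,c,\qquad \Omega(bv)=(b+qa)\,\Omega(v). \tag{2}$$
Indeed, no occurrence of $ab$ straddles any of the displayed junctions. By linearity, (2) holds for all $u,v\in W$.

The next lemma is a word form of the classical one-column identity $Q_{(1^k)}=(t)_k\,e_k$.

**Lemma 5.** $\Omega(\gamma_k)=(t)_k\,b^{k-1}$.

*Proof.* For $k=1$ both sides equal $1-t$. Let $k\ge2$, and write a permutation as $\sigma=\sigma'\,k\,\sigma''$, where $\sigma'$ has $i$ letters. The letter $k$ lies in $i$ coinversions. Summing over the choice of the letters of $\sigma'$, the coinversions between $\sigma'$ and $\sigma''$ give a Gaussian binomial coefficient. Therefore
$$\gamma_k=b\,\gamma_{k-1}+\sum_{i=1}^{k-2}t^i\frac{(t)_{k-1}}{(t)_i(t)_{k-1-i}}\;\gamma_i\,ab\,\gamma_{k-1-i}+t^{k-1}\gamma_{k-1}\,a .$$
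Apply $\Omega$, using (2) and induction. This gives
$$\frac{\Omega(\gamma_k)}{(t)_{k-1}}=(b-ta)b^{k-2}+\sum_{i=1}^{k-2}t^i\,b^{i-1}(ab-t\,ba)b^{k-2-i}+t^{k-1}b^{k-2}(a-tb).$$
Put $z_i=t^i\,b^{i-1}a\,b^{k-1-i}$. The right side telescopes:
$$(b^{k-1}-z_1)+\sum_{i=1}^{k-2}(z_i-z_{i+1})+(z_{k-1}-t^kb^{k-1})=(1-t^k)\,b^{k-1}. \qquad∎$$

*Proof of Theorem 1.* By (2) and Lemma 5,
$$\Omega(g_w)=\Omega(\gamma_{k_0})c^{m_0}\cdot d\cdot\Omega(\gamma_{k_1})c^{m_1}\cdots d\cdot\Omega(\gamma_{k_s})c^{m_s}=\beta_w\,p_w .$$
With Lemma 4, this proves (1).

*Triangularity.* The lexicographic order is compatible with concatenation of homogeneous elements. The largest word in $\gamma_k$ is $b^{k-1}$. It comes only from the decreasing permutation, so its coefficient is 1. Thus the largest word in $g_w$ is $w$, with coefficient 1. The smallest words in $c$ and $d$ are $a$ and $ab$, each with coefficient 1. Thus the smallest word in $p_w$ is $w$, with coefficient 1.

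*Uniqueness.* Let $\mathsf T,\mathsf G,\mathsf P$ be the matrices whose rows expand $L_w^{(q)},G_w,P_w$ in the basis $(L_v)$. Equation (1) says
$$\mathsf T=\mathsf G^{-1}\operatorname{diag}(\beta_w)\,\mathsf P .$$
Here $\mathsf G^{-1}$ is lower unitriangular and $\mathsf P$ is upper unitriangular. An invertible matrix over a field has at most one such factorisation.

*Positivity.* The claim for $G_w$ is clear from the definition of $\gamma_k$. Let $C$ be the $\mathbb N[t]$-span of all the $p_w$. It contains $1$, so it suffices to prove $bC\subseteq C$ and $aC\subseteq C$. The first inclusion follows from $b\,p_w=p_{bw}$. For the second, if $w$ does not begin with $b$, then
$$a\,p_w=(c+tb)\,p_w=p_{aw}+t\,p_{bw}.$$
If $w=bv$, then
$$a\,p_w=(d+t\,ba)\,p_v=p_{abv}+t\,b\,(a\,p_v),$$
which lies in $C$ by induction on the length of $w$. ∎

## 4. Proofs of the corollaries

*Proof of Corollary 2.* Unitriangular bases remain bases under the specialisation $\mathbb Z[q]\to A$. So part 1 follows from (1).

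Each $\beta_w$ is a product of factors $1-t^j$ with $j\le n$, and $\beta_w=(t)_n$ for $w=b^{n-1}$. This gives part 2.

In part 3, we have $\beta_w=0$ exactly when $w$ is not $r$-regular. So the $G_w$ with $w$ not $r$-regular form a basis of $\ker\Theta$. By unitriangularity, the $L_w$ with $w$ $r$-regular complete them to a basis of $\mathrm{QSym}_n(A)$. The images of these $L_w$ therefore form a basis of $\mathcal L_n$. ∎

We now need monomial expansions. For $J\subseteq[n-1]$, let $M_J$ be the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ exactly for $j\in J$. (The paper [GV1] indexes by the complement of $J$.)

Put $e=a-b$. Let $\mu_J\in W_n$ be the product with $b$ in the positions of $J$ and $e$ elsewhere. Since $a=e+b$, the word of $I$ equals $\sum_{J\supseteq I}\mu_J$. Its image under $L$ is $\sum_{J\supseteq I}M_J$, so $L(\mu_J)=M_J$.

The following restates [GV1, Proposition 3].

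**Lemma 6.** *Let $u_1,\dots,u_\ell$ be the consecutive, possibly empty, subwords left when the letters in positions $J$ are deleted from $w$. The coefficient of $\mu_J$ in $\Omega(w)$ is $\chi(u_1)\cdots\chi(u_\ell)$, where $\chi(b^ja^m)=(1+q)q^j$ and $\chi$ vanishes on all other words.*

*Proof.* By Lemma 4, we must find the coefficient of $M_J$ in $L_w^{(q)}$. When $|f_i|<|f_{i+1}|$, the letter $w_i$ imposes no condition. So the coefficient is a product over the stretches on which $|f|$ is constant. On such a stretch the negative entries come first. This is admissible only if the corresponding subword has the form $b^ja^m$, and then there are either $j$ or $j+1$ negative entries. ∎

*Proof of Corollary 3.* **Part 1.** The enriched $q$-monomials of [GV1] are
$$\eta_J=\sum_{K\subseteq J}(1+q)^{|K|+1}M_K .$$
They form a basis of the free $\mathbb Z[q]$-module $E$ spanned by the $(1+q)^{|J|+1}M_J$.

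Put $\bar b=(1+q)b$. Then $E$ has the basis $(1+q)L(u)$, where $u$ runs over the words of length $n-1$ in $e,\bar b$. We have
$$c=e+\bar b,\qquad (1+q)d=e\bar b+q\,\bar be+\bar b\bar b .$$
Let $w$ encode $I$. Then $(1+q)^{|I|}p_w$ is a polynomial in $e,\bar b$ over $\mathbb Z[q]$. For the order $e<\bar b$, its smallest word has coefficient 1 and is obtained from $w$ by $a\mapsto e$, $b\mapsto\bar b$. Hence the $(1+q)^{|I|+1}P_w$ also form a basis of $E$.

The matrix $B_n$ represents $\Theta:\mathrm{QSym}_n\to E$. In the bases $(G_w)$ and $((1+q)^{|I|+1}P_w)$, this map is diagonal with entries $\beta_w/(1-t)^{|I|+1}$. Since $k_0+\dots+k_s=|I|+1$, these entries equal $[k_0]!\cdots[k_s]!$.

**Part 2.** Index the ribbon basis $R_w$ by words. Recall the standard formulas (see [KT])
$$\Psi_n=\sum_{j=0}^{n-1}(-1)^jR_{b^ja^{n-1-j}},\qquad R_uR_v=R_{uav}+R_{ubv}.$$
Let $\alpha$ be the composition of $n$ whose set of proper partial sums is $J$. By Lemma 6, the coordinate of $L_w^{(q)}$ on $(1+q)^{|J|+1}M_J$ is a polynomial in $q$ whose value at $q=-1$ is the coefficient of $R_w$ in $\Psi^\alpha$. The matrix of these coordinates is equivalent to $B_n$ over $\mathbb Z[q]$. Now specialise part 1 at $t=1$.

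**Part 3.** For $n=4$, the $\beta_w$ can be listed as
$$(t)_1,\ \ (t)_1^2,\ \ (t)_1^2,\ \ (t)_2,\ \ (t)_1(t)_2,\ \ (t)_1(t)_2,\ \ (t)_3,\ \ (t)_4 ,$$
and each divides the next. For $n\le3$ the $\beta_w$ form a sublist of this list.

Let $n\ge5$, and localise $\mathbb Z[q]$ at the maximal ideal $(2,1-t)$. A nonzero cyclic module over a commutative local ring has a local endomorphism ring. By the Krull–Schmidt–Azumaya theorem, the nonzero cyclic summands of the localised cokernel are unique up to isomorphism. A Smith form would therefore force the ideals $(\beta_w)$ of the local ring to be totally ordered.

However, $I=\{1\}$ gives $\beta_w=(1-t)^2(1+t)$, while $I=\{2,4\}$ gives $\beta_w=(1-t)^3$. Neither divides the other, because $1-t$ and $1+t$ are non-associate primes in this local ring. ∎

## 5. The integral extended peak algebras

Let $\zeta\in\mathbb C$ have order $r\ge2$. Put $q=-\zeta$ and $\mathcal O=\mathbb Z[\zeta]$. Let $\Pi_{\mathbb C}$ be the complex span of $1$ and all the $L_w^{(q)}$. It is a sub-bialgebra of $\mathrm{QSym}(\mathbb C)$, by the shuffle and deconcatenation formulas in [GV2, §1.3]. Let
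$$\Pi=\Pi_{\mathbb C}\cap\mathrm{QSym}(\mathcal O).$$

**Theorem 7.** *The element $1$ and the $P_w$ with $w$ $r$-regular form an $\mathcal O$-basis of $\Pi$. The $\mathcal O$-span $\mathcal L_n$ of the $q$-fundamental functions of degree $n$ satisfies*
$$\Pi_n/\mathcal L_n\cong\bigoplus_{w\ r\text{-regular}}\mathcal O/\beta_w\mathcal O .$$
*Moreover, $\Pi$ is a Hopf subalgebra of $\mathrm{QSym}(\mathcal O)$, and it is a polynomial ring over $\mathcal O$ on homogeneous generators.*

The last assertion is an analogue of the Ditters conjecture, proved by Hazewinkel [Ha], that QSym is a polynomial ring over $\mathbb Z$. For that assertion we adapt the argument of Baker and Richter [BR]. Polynomial generators over $\mathbb Q$ for $r=2$ are given in [L].

*Proof.* By Corollary 2, the element $1$ and the $r$-regular $P_w$ form a basis of $\Pi_{\mathbb C}$. They are also part of an $\mathcal O$-basis of $\mathrm{QSym}(\mathcal O)$. So they form an $\mathcal O$-basis of $\Pi$, and the quotient formula follows from Corollary 2.

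The same basis shows that
$$(\Pi_{\mathbb C}\otimes\Pi_{\mathbb C})\cap\big(\mathrm{QSym}(\mathcal O)\otimes\mathrm{QSym}(\mathcal O)\big)=\Pi\otimes\Pi .$$
So $\Pi$ is a connected graded sub-bialgebra, and hence a Hopf subalgebra.

Let $\mathbb F$ be $\mathbb Q(\zeta)$ or a finite residue field of $\mathcal O$. All these fields are perfect. Since $\Pi$ is a direct summand of $\mathrm{QSym}(\mathcal O)$ as a module, $\Pi\otimes\mathbb F$ embeds in $\mathrm{QSym}(\mathbb F)$. It is therefore a domain.

We use Borel's theorem [MM, Theorem 7.11], after doubling all degrees. It states that a connected graded commutative Hopf algebra of finite type over a perfect field is, as an algebra, a tensor product of algebras with one homogeneous generator each. A domain has no nonzero nilpotents, so $\Pi\otimes\mathbb F$ is a polynomial algebra. Its number of generators in each degree is determined by its Hilbert series, and so does not depend on $\mathbb F$.

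Let $V_n$ be the degree $n$ part of $\Pi_+/\Pi_+^2$. It is a finitely generated module over the Dedekind domain $\mathcal O$. We have just shown that $\dim_{\mathbb F}(V_n\otimes\mathbb F)$ is independent of $\mathbb F$. Thus $V_n$ is torsion-free, and hence projective.

Choose splittings $V_n\to\Pi_n$. They give a surjective algebra map from the symmetric algebra of $\bigoplus_nV_n$ onto $\Pi$. In each degree both sides are projective of the same rank, so this map is an isomorphism.

Finally, suppose that $V_1,\dots,V_{n-1}$ are free. Then the free module $\Pi_n$ is the direct sum of $V_n$ and a free module. Stably free modules over a Dedekind domain are free, so $V_n$ is free. By induction, $\Pi$ is a polynomial ring. ∎

## 6. Noncommuting variables

Let $\mathbf x_1,\mathbf x_2,\dots$ be noncommuting variables. The module $\mathrm{NCQSym}_n$ has a basis $(\mathbf M_F)$ indexed by the set compositions $F=(F_1|\cdots|F_\ell)$ of $[n]$. Here $\mathbf M_F$ is the sum of the monomials $\mathbf x_{h(1)}\cdots\mathbf x_{h(n)}$ for which the nonempty level sets of $h$, in increasing order of value, are $F_1,\dots,F_\ell$.

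For $\sigma\in S_n$, define $\mathbf L^{(q)}_{\sigma,w}$ by the same sum as $L_w^{(q)}$, but with the factor $\mathbf x_{|f_i|}$ written in position $\sigma_i$.

For $J\subseteq[n-1]$, let $F(\sigma,J)$ be the set composition obtained by cutting $\sigma_1\cdots\sigma_n$ after the positions in $J$. Every $F$ equals $F(\sigma,J)$ for a unique pair with $\operatorname{Des}\sigma\subseteq J$. For this pair, put $\mathbf L_F^{(q)}=\mathbf L^{(q)}_{\sigma,w}$, where $w$ encodes $J$.

Group the blocks of $F$ into *strings* of consecutive blocks. The blocks $F_i$ and $F_{i+1}$ belong to the same string exactly when $F_i$ is a singleton whose element is less than $\min F_{i+1}$. Put $\beta_F=\prod(t)_k$, with one factor for each string, where $k$ is its number of blocks.

**Theorem 8.** *The $\mathbf L_F^{(q)}$ span the same $\mathbb Z[q]$-module as all the $\mathbf L^{(q)}_{\sigma,w}$. Their matrix in the basis $(\mathbf M_F)$ is equivalent over $\mathbb Z[q]$ to $\operatorname{diag}(\beta_F)$.*

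*Consequently, for any commutative ring $A$ and any $q\in A$, the quotient of $\mathrm{NCQSym}_n(A)$ by their span is $\bigoplus_FA/\beta_FA$. If $A$ is a field and $t$ has order $r$, the dimension of their span is the number of $F$ all of whose strings have fewer than $r$ blocks.*

For $q=1$, Aliniaeifard and Li [AL] constructed the peak algebra in noncommuting variables and found its dimension.

*Proof.* We decompose the problem into tensor products of the commutative one.

**Step 1: a lift of $\Theta$.** Define a linear map $\lambda_\sigma:W_n\to\mathrm{NCQSym}_n$ by $\lambda_\sigma(\mu_J)=\mathbf M_{F(\sigma,J)}$. Then $\lambda_\sigma(w)=\mathbf L^{(0)}_{\sigma,w}$, and the proof of Lemma 4 gives $\mathbf L^{(q)}_{\sigma,w}=\lambda_\sigma(\Omega w)$.

By Lemma 6, the coefficient of $\mu_K$ in $\Omega(w)$ does not depend on the letters $w_i$ with $i\in K$. The element $\mu_J$ has the factor $a-b$ in every position outside $J$. So $\Omega(\mu_J)$ involves only those $\mu_K$ with $K\subseteq J$. For such $K$, the set composition $F(\sigma,K)$ is determined by $F(\sigma,J)$. Hence $\lambda_\sigma(\Omega\mu_J)$ depends only on $F(\sigma,J)$.

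There is therefore a linear endomorphism $\boldsymbol\Theta$ of $\mathrm{NCQSym}_n$ with
$$\boldsymbol\Theta\lambda_\sigma=\lambda_\sigma\Omega\qquad\text{for all }\sigma .$$
It sends $\mathbf L^{(0)}_{\sigma,w}$ to $\mathbf L^{(q)}_{\sigma,w}$. The elements $\mathbf L_F^{(0)}=\sum_{K\supseteq J}\mathbf M_{F(\sigma,K)}$ form a basis, by unitriangularity. This proves the first assertion. It remains to find a diagonal form of $\boldsymbol\Theta$.

**Step 2: a splitting.** We antisymmetrise over descending runs, a device that goes back to Solomon [S]. For $\sigma$ with descent set $D$, let $S_D$ be the subgroup generated by the transpositions $(i,i+1)$ with $i\in D$. Put
$$\Lambda_\sigma=\sum_{\tau\in S_D}\operatorname{sgn}(\tau)\,\lambda_{\sigma\tau}.$$
If some $i\in D$ is not in $J$, the terms $\tau$ and $\tau\cdot(i,i+1)$ cancel on $\mu_J$. Thus $\Lambda_\sigma(\mu_J)=0$ unless $D\subseteq J$.

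Now let $D\subseteq J$. For $\tau\ne1$ in $S_D$, the permutation $\sigma\tau$ has fewer inversions than $\sigma$, because $\sigma$ decreases on each interval that $S_D$ permutes. Sorting $\sigma\tau$ increasingly between the cuts $J$ does not increase the number of inversions. Hence $\Lambda_\sigma(\mu_J)$ equals $\mathbf M_{F(\sigma,J)}$ plus an integer combination of elements $\mathbf M_{F(\sigma',J)}$, where $\operatorname{Des}\sigma'\subseteq J$ and $\sigma'$ has fewer inversions than $\sigma$.

So the $\Lambda_\sigma(\mu_J)$ with $\operatorname{Des}\sigma\subseteq J$ form a basis, and
$$\mathrm{NCQSym}_n=\bigoplus_{\sigma\in S_n}\Lambda_\sigma(W_n).$$
Each summand is stable under $\boldsymbol\Theta$, because $\boldsymbol\Theta\Lambda_\sigma=\Lambda_\sigma\Omega$.

**Step 3: the summands.** Let $n_1,\dots,n_\ell$ be the lengths of the maximal ascending runs of $\sigma$. By Step 2, the map
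$$W_{n_1}\otimes\cdots\otimes W_{n_\ell}\to\Lambda_\sigma(W_n),\qquad u_1\otimes\cdots\otimes u_\ell\mapsto\Lambda_\sigma(u_1\,b\,u_2\,b\cdots b\,u_\ell)$$
is an isomorphism. By Lemma 6, the elements
$$\Omega(u_1\,b\cdots b\,u_\ell)\qquad\text{and}\qquad\Omega(u_1)\,b\cdots b\,\Omega(u_\ell)$$
have the same coefficient of $\mu_K$ whenever $K\supseteq D$. The map $\Lambda_\sigma$ kills every other $\mu_K$. So on this summand $\boldsymbol\Theta$ corresponds to $\Omega\otimes\cdots\otimes\Omega$.

By Theorem 1, this tensor product has a diagonal form with entries $\beta_{u_1}\cdots\beta_{u_\ell}$, where each $u_i$ runs over the words of length $n_i-1$. Such a tuple corresponds to $F=F(\sigma,J)$, where $J$ is encoded by $u_1b\cdots bu_\ell$.

Two consecutive blocks of $F$ lie in the same ascending run of $\sigma$ exactly when $\max F_i<\min F_{i+1}$. Their starting positions are consecutive integers exactly when $F_i$ is a singleton. So the numbers $k_h$ attached to $u_1,\dots,u_\ell$ are the sizes of the strings of $F$, and $\beta_{u_1}\cdots\beta_{u_\ell}=\beta_F$.

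The remaining statements follow by specialising $q$. ∎
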